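\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\operatorname{minmod}}

\title{Divergence of WENO and slope-limited schemes for convex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the standard high order finite difference schemes for
\[
\partial_tu+H(\partial_xu)=0,\quad (x,t)\in\T^n\times\R_+,
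\]
converge to the viscosity solution when $H$ is convex, and we answer in the negative. For $H(p)=|p|$ and $n\ge3$, the third and fifth order WENO schemes with the Godunov flux are exponentially unstable, for every regularization parameter and every CFL number. For one fixed smooth datum the error on the grid $h=1/N$ tends to infinity with $N$, and the error is unbounded for generic $C^1$ data. The same holds for second order slope limiters, with $H(p)=|p|$ when $n\ge7$ and with other norms when $n\ge3$. The growing solutions are explicit and come from perfect codes.
\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^n=\R^n/\Z^n$, consider the Hamilton--Jacobi equation
\begin{equation}\label{eq:hj}
\left\{
\begin{aligned}
&\partial_tu+H(\partial_xu)=0,\quad (x,t)\in\T^n\times(0,\infty),\\
&u(x,0)=\varphi(x),
\end{aligned}
\right.
\end{equation}
where $H$ is convex and invariant under permutations and sign changes of the coordinates. The main example is $H(p)=|p|$, for which the level sets of $u$ move with unit normal speed.

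The usual high order discretizations of \eqref{eq:hj} have the following form. Let $h=1/N$ and let $U=(U_j)_{j\in\Z^n}$ be a function on the nodes $hj$. At a node $j$ and in a direction $e_i$, set
\[
v_l:=\frac{U_{j+(l-3)e_i}-U_{j+(l-4)e_i}}{h},\qquad p_i^-:=R(v_1,v_2,v_3,v_4,v_5),\qquad p_i^+:=R(v_6,v_5,v_4,v_3,v_2).
\]
Thus $v_3$ and $v_4$ are the backward and forward differences at $j$, and the \emph{reconstruction} $R$ improves their accuracy. Given a \emph{numerical flux} $\wh H$, the semi-discrete scheme is
\begin{equation}\label{eq:semi}
\frac{d}{dt}U_j=-\cH[U]_j,\qquad \cH[U]_j:=\wh H(p^-,p^+),\qquad U_j(0)=\varphi(hj).
\end{equation}
It is integrated by an explicit Runge--Kutta method with $s$ stages,
\begin{equation}\label{eq:rk}
U^{(r)}=U^k-\Delta t\sum_{l<r}A_{rl}\,\cH[U^{(l)}]\quad(1\le r\le s),\qquad U^{k+1}=U^k-\Delta t\sum_{l=1}^sw_l\,\cH[U^{(l)}],
\end{equation}
starting from $U^0_j=\varphi(hj)$. We write $U^h(t):=U^{\lfloor t/\Delta t\rfloor}$ and assume:
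\begin{itemize}
\item[$(\cC_1)$] $R$, which may depend on $h$, is continuous and odd. There are $\alpha,\beta>0$, independent of $h$, such that for all $\kappa\ge0$
\[
a(\kappa):=R(-\kappa,0,\kappa,0,-\kappa)\in[0,\alpha\kappa],\qquad b(\kappa):=R(0,-\kappa,0,\kappa,0)\ge\beta\kappa.
\]
\item[$(\cC_2)$] $\wh H$ is continuous and upwind: if $p_i^-p_i^+\ge0$ for all $i$, then $\wh H(p^-,p^+)=H(\max\{p^-,-p^+\})$, the maximum being taken componentwise.
\item[$(\cC_3)$] $A_{rl}\ge0$, $w_l\ge0$ and $\sum_lA_{rl}\le1=\sum_lw_l$. The CFL number $\lambda:=\Delta t/h>0$ is fixed, and may be arbitrarily small.
\end{itemize}
We check in Section \ref{s2} that the standard reconstructions and upwind fluxes satisfy $(\cC_1)$ and $(\cC_2)$. Condition $(\cC_3)$ holds for the forward Euler method, for the second and third order TVD methods of \cite{SO}, and for the classical fourth order method. Our question is whether $U^h\to u$ as $h\to0$.

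For monotone schemes the answer is yes \cite{CL,BS}, but these are at most first order accurate. Higher order schemes of the form \eqref{eq:semi} were introduced by Osher and Sethian \cite{OSe} and by Osher and Shu \cite{OSh}. The third and fifth order weighted essentially non-oscillatory schemes (WENO3 and WENO5) are due to Jiang and Peng \cite{JP}, following \cite{JS}. WENO5 with the Godunov flux and a TVD Runge--Kutta method is the textbook discretization of motion in the normal direction \cite{OF}. Whether these schemes converge to the viscosity solution has remained open; see for instance the discussions in \cite{ObS,BFS}.

The known convergence theorems concern one space dimension or modified schemes. Lions and Souganidis \cite{LS} proved convergence of slope-limited second order schemes for $n=1$ and strictly convex $H$. In higher dimensions they filtered the scheme so as to preserve a one-sided bound on second differences, and the error estimates of \cite{LT} rest on a bound of the same kind. Blending with a monotone scheme also gives convergence \cite{Ab,ObS,BFS}. Semi-Lagrangian WENO schemes with large time steps were treated in \cite{CFR}, and recently, for $n=1$ and $h=o(\Delta t)$, in \cite{BC}.

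In the opposite direction, high order schemes have been observed to select wrong solutions for nonconvex fluxes \cite{KPP,QS}, and WENO5 is linearly unstable with certain time integrators \cite{WS}. We know of no earlier example in which these spatial discretizations themselves fail for a convex Hamiltonian. We show here that they already fail for $H(p)=|p|$.

\subsection{Main result}
The reconstructions and fluxes named below are recalled in Section \ref{s2}.

\begin{thm}\label{thm:1}
Let $n\ge3$ and $H(p)=|p|$. Use WENO3 or WENO5 with any regularization parameter $\eps$, use the Godunov or the Osher--Sethian flux, and assume $(\cC_3)$.
\begin{itemize}
\item[(a)] For every $\delta\in(0,1/2)$ there exist $c>0$ and $\varphi\in C^\infty(\T^n)$, supported in a ball of radius $\delta$ and with $0\le\varphi\le\delta$, such that for every $t>0$
\[
\min_jU^h_j(t)\le-\exp(cN^{1/4})\quad\text{for all sufficiently large }N.
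\]
\item[(b)] For every $\varphi$ in a dense $G_\delta$ subset of $C^1(\T^n)$ and every $t>0$,
\[
\liminf_{N\to\infty}\ \min_jU_j^h(t)=-\infty.
\]
\end{itemize}
\end{thm}

The viscosity solution is $u(x,t)=\min_{|y-x|\le t}\varphi(y)$. In case (a) it vanishes identically for $t\ge\delta$, while no subsequence of the numerical solutions is bounded.

Theorem \ref{thm:1} is a special case of a general criterion. Write $|p|_q:=(\sum_i|p_i|^q)^{1/q}$ and
\[
\underline U^h(t):=\min_{0\le\tau\le t}\ \min_jU^h_j(\tau).
\]

\begin{thm}\label{thm:2}
Let $H(p)=|p|_q$ with $1\le q<\infty$, and assume $(\cC_1)$--$(\cC_3)$. Let $m\le n$, where either $m\in\{3,7,15,\dots\}$ is one less than a power of two, or $m=2$ and $R$ is WENO3. If
\begin{equation}\label{eq:gamma}
\gamma:=m^{1/q}\beta-\alpha>0,
\end{equation}
then {\rm(a)} and {\rm(b)} of Theorem \ref{thm:1} hold with $\underline U^h(t)$ in place of $\min_jU^h_j(t)$. If $\wh H\ge0$, they hold as stated.
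\end{thm}

One can take $(\alpha,\beta)=(5/6,1/2)$ for both WENO schemes, and $(\alpha,\beta)=(1,1/2)$ for every slope limiter. Hence divergence occurs in the following cases.
\begin{center}
\begin{tabular}{lll}
reconstruction & dimension & exponent\\ \hline
WENO3, WENO5 & $n\ge3$ & $q<\log3/\log(5/3)\approx2.15$\\
WENO3 & $n\ge2$ & $q<\log2/\log(5/3)\approx1.36$\\
any slope limiter & $n\ge3$ & $q<\log_23\approx1.58$\\
any slope limiter & $n\ge7$ & $q<\log_27\approx2.81$
\end{tabular}
\end{center}

\begin{rmk}
\begin{itemize}
\item[(i)] The mechanism is as follows. On a line carrying the periodic profile low, low, high, high, the low nodes descend with speed $b$ and the high nodes with speed $a$. For the standard schemes $a>b$, so in one dimension this profile flattens. A perfect code arranges the profile so that every low node sees it in $m$ directions and every high node sees it in exactly one. Theorem \ref{thm:1} then comes down to the inequality $\sqrt3/2>5/6$.

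\item[(ii)] Exhibiting a nonlinear instability by an exact short-wave solution of the scheme is an idea of Phillips \cite{Ph} and Fornberg \cite{Fo}, who considered centered schemes. The codes we use are Hamming's \cite{Ha}. The associated subsets of $\Z^n$, including the planar one, correspond to tilings by crosses studied by Buzaglo and Etzion \cite{BE}.

\item[(iii)] For the minmod limiter, condition \eqref{eq:gamma} with $m=n$ is sharp among solutions with separated variables, and so is the growth rate $\gamma$. See Proposition \ref{prop:opt}.

\item[(iv)] We do not claim that the growing solutions attract nearby data, or that they are excited in a typical computation. For $H(p)=|p|$ we leave open the slope-limited schemes when $2\le n\le6$, and the WENO schemes when $n\le2$, apart from Theorem \ref{thm:3}{\rm(c)} below.
\end{itemize}
\end{rmk}

Failure is not confined to Hamiltonians with a corner, nor to dimensions above one. The next statements are weaker in kind, since the data depend on $N$. In each of them the viscosity solutions with data $\varphi_N$ tend to $0$ uniformly.

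\begin{thm}\label{thm:3}
Use the Godunov flux, and let $N\to\infty$ through multiples of $12$.
\begin{itemize}
\item[(a)] Let $n\ge3$, $H(p)=\frac12|p|^2$ and $\sigma\in(0,1)$. Use WENO3 or WENO5 with $\eps=\eps(h)>0$. There are smooth $\varphi_N\to0$ in $C^{1,\sigma}(\T^n)$ for which the solution of \eqref{eq:semi} blows up at a time $T_N\to0$.
\item[(b)] Let $n\ge3$, use any slope limiter, and assume $(\cC_3)$. There are a smooth uniformly convex $H$ with $H(0)=0$, a constant $c>0$, and smooth equi-Lipschitz $\varphi_N$ tending uniformly to $0$, such that $U^h(t)\to-ct$ uniformly. For $n=2$ the same conclusion holds with $H(p)=|p|_1$.
\item[(c)] Let $n\ge1$ and $H(p)=|p|$. Use WENO5 with a fixed constant $\eps>0$, and assume $(\cC_3)$ with $\lambda\le1/4$. There are $\varphi_N\to0$ in $C^\infty(\T^n)$ such that
\[
\limsup_{N\to\infty}\ \min_jU^h_j(t)\le-c\sqrt\eps\,t\quad\text{for all }t>0,
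\]
where $c>0$ is an absolute constant. This also holds with the Lax--Friedrichs flux.
\end{itemize}
\end{thm}

\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} recalls the schemes, verifies the assumptions, and reduces Theorems \ref{thm:1} and \ref{thm:2} to a local statement. Section \ref{s3} constructs the growing solutions and proves that statement. Section \ref{s4} treats optimality and proves Theorem \ref{thm:3}.

\section{Preliminaries and setting}\label{s2}

\subsection{Reconstructions}
The WENO5 reconstruction \cite{JP,OF} is $R=\omega_1P_1+\omega_2P_2+\omega_3P_3$, with the candidates
\[
P_1=\frac{2v_1-7v_2+11v_3}6,\qquad P_2=\frac{-v_2+5v_3+2v_4}6,\qquad P_3=\frac{2v_3+5v_4-v_5}6 .
\]
The weights $\omega_l$ sum to $1$ and are proportional to $d_l(\eps+S_l)^{-2}$, where $(d_1,d_2,d_3)=(\frac1{10},\frac6{10},\frac3{10})$ and
\begin{align*}
S_1&=\tfrac{13}{12}(v_1-2v_2+v_3)^2+\tfrac14(v_1-4v_2+3v_3)^2,\\
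S_2&=\tfrac{13}{12}(v_2-2v_3+v_4)^2+\tfrac14(v_2-v_4)^2,\\
S_3&=\tfrac{13}{12}(v_3-2v_4+v_5)^2+\tfrac14(3v_3-4v_4+v_5)^2.
\end{align*}
The WENO3 reconstruction \cite{JP} is
\[
R=\omega\,\frac{3v_3-v_2}2+(1-\omega)\,\frac{v_3+v_4}2,\qquad \omega=\frac1{1+2\theta^2},\qquad \theta=\frac{\eps+(v_3-v_2)^2}{\eps+(v_4-v_3)^2}.
\]
A common choice is $\eps=10^{-6}$. Unless stated otherwise, $\eps>0$ may depend on $h$, and it may be a continuous even function of the entries of $v$ that the formula uses.

A \emph{slope-limited} reconstruction is
\[
R=v_3+\tfrac12L(v_3-v_2,\,v_4-v_3),
\]
where $L$ is continuous, $L(-y,-z)=-L(y,z)$, $L(y,y)=y$, and $L(y,z)=0$ whenever $yz\le0$. This includes the van Leer and superbee limiters \cite{Sw}. It also includes minmod, which for $yz>0$ returns the argument of smaller modulus.

\begin{lem}\label{lem:rec}
Condition $(\cC_1)$ holds with $(\alpha,\beta)=(5/6,1/2)$ for WENO3 and WENO5, and with $(\alpha,\beta)=(1,1/2)$ for slope limiters. For WENO3 and for slope limiters, $a(\kappa)=\alpha\kappa$ and $b(\kappa)=\kappa/2$.
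\end{lem}

\begin{proof}
Continuity and oddness are clear. We start with WENO5. At $v=(0,-\kappa,0,\kappa,0)$,
\[
(P_1,P_2,P_3)=(\tfrac76,\tfrac12,\tfrac56)\,\kappa,\qquad (S_1,S_2,S_3)=(\tfrac{25}3,1,\tfrac{25}3)\,\kappa^2 .
\]
Every convex combination of these candidates is at least $\kappa/2$, so $b(\kappa)\ge\kappa/2$. At $v=(-\kappa,0,\kappa,0,-\kappa)$,
\[
(P_1,P_2,P_3)=(\tfrac32,\tfrac56,\tfrac12)\,\kappa,\qquad (S_1,S_2,S_3)=(1,\tfrac{13}3,1)\,\kappa^2 .
\]
Since $S_1=S_3$, we have $\omega_3=3\omega_1$, and so $\omega_1=(1-\omega_2)/4$. Therefore
\[
a(\kappa)=\big(\tfrac34(1-\omega_2)+\tfrac56\omega_2\big)\kappa\in[\tfrac34\kappa,\tfrac56\kappa].
\]

For WENO3, both candidates equal $\kappa/2$ at $(v_2,v_3,v_4)=(-\kappa,0,\kappa)$. At $(v_2,v_3,v_4)=(0,\kappa,0)$ we have $\theta=1$, so $a(\kappa)=\frac13\cdot\frac32\kappa+\frac23\cdot\frac12\kappa=\frac56\kappa$.

For a slope limiter, $b(\kappa)=\frac12L(\kappa,\kappa)=\kappa/2$ and $a(\kappa)=\kappa+\frac12L(\kappa,-\kappa)=\kappa$.
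\end{proof}

The bounds for WENO5 use only that the weights are convex and that $\omega_3=3\omega_1$ when $S_1=S_3$. Theorems \ref{thm:1} and \ref{thm:2} therefore also cover the WENO-Z weights of \cite{BCCD} and the linear weights $\omega_l=d_l$.

\subsection{Numerical fluxes}
Our Hamiltonians are nondecreasing in each $|p_i|$, so the Godunov flux \cite{OSh,RT} is
\[
\wh H^{G}(p^-,p^+)=H(\max\{p^-,-p^+,0\}).
\]
For $H(p)=|p|$, the Osher--Sethian flux \cite{OSe} is
\[
\wh H^{OS}(p^-,p^+)=\Big(\sum_i\big(\max\{p_i^-,0\}^2+\min\{p_i^+,0\}^2\big)\Big)^{1/2}.
\]
If $p_i^-p_i^+\ge0$, then one of the numbers $p_i^-$ and $-p_i^+$ is nonnegative and the other is nonpositive. Hence both fluxes satisfy $(\cC_2)$. Both are nonnegative when $H$ is a norm.

For $H(p)=|p|_q$ we have $|\partial_{p_i}H|\le1$, and the Lax--Friedrichs flux is
\[
\wh H^{LF}(p^-,p^+)=H\Big(\frac{p^-+p^+}2\Big)-\frac12\sum_i(p_i^+-p_i^-).
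\]
When $q=1$ it equals $\sum_i\max\{p_i^-,-p_i^+\}$. So Theorem \ref{thm:2} applies to this flux as well if $q=1$.

\subsection{Reduction to a local statement}
Theorems \ref{thm:1} and \ref{thm:2} follow from the next result, which we prove in Section \ref{s3}. Cubes are closed and have sides parallel to the axes.

\begin{thm}\label{thm:local}
Under the assumptions of Theorem \ref{thm:2}, there are positive constants $c$, $N_0$ and $C_0,C_1,\dots$ with the following property. For every $N\ge N_0$ and every cube $Q\subset\T^n$ of side $6N^{-3/4}$, there is a smooth function $\phi_{N,Q}\ge0$, supported in the interior of $Q$, such that
\begin{equation}\label{eq:small}
\|\phi_{N,Q}\|_{C^l}\le C_lN^l\exp(-N^{1/5})\quad\text{for all }l\ge0,
\end{equation}
and such that, whenever $\varphi=K+\phi_{N,Q}$ on $Q$ for a constant $K$,
\begin{equation}\label{eq:large}
\underline U^h(\lambda N^{-3/4})\le K-\exp(cN^{1/4}).
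\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) We give each $N$ its own cube $Q_N$. The $2^r$ cubes with $2^r\le N<2^{r+1}$ have sides at most $6\cdot2^{-3r/4}$. Since $n\ge2$, they can be placed with disjoint interiors in one cube of side
\[
\ell_r:=6\cdot2^{-3r/4}\lceil2^{r/2}\rceil\le12\cdot2^{-r/4}.
\]
The series $\sum_r\ell_r$ converges. So for $r_0$ large, these bigger cubes with $r\ge r_0$ can be lined up along an axis inside a ball of radius $\delta$. Set
\[
\varphi:=\sum_{N\ge2^{r_0}}\phi_{N,Q_N}.
\]
By \eqref{eq:small} the series converges in every $C^l$, and $0\le\varphi\le\delta$ if $r_0$ is large. On $Q_N$ we have $\varphi=\phi_{N,Q_N}$. Hence \eqref{eq:large} gives $\underline U^h(t)\le-\exp(cN^{1/4})$ as soon as $N\ge2^{r_0}$ and $\lambda N^{-3/4}\le t$.

(b) For a positive integer $M$, let $\mathcal O_M$ be the set of $\varphi\in C^1(\T^n)$ such that $\underline U^h(1/M)<-M$ for some $N\ge M$. For fixed $N$ and $k$ the map $\varphi\mapsto U^k$ is continuous, so $\mathcal O_M$ is open.

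To see that $\mathcal O_M$ is dense, take $\varphi\in C^1(\T^n)$ and a point $x_0$ where it attains its minimum. Fix $\chi\in C_c^\infty((-2,2)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^n$. For small $\rho>0$ put
\[
\varphi_\rho(x):=\varphi(x)-\chi\Big(\frac{x-x_0}\rho\Big)\big(\varphi(x)-\varphi(x_0)\big).
\]
On the support of the cutoff, $\partial_x\varphi=o(1)$ and $\varphi-\varphi(x_0)=o(\rho)$ as $\rho\to0$. Thus $\varphi_\rho\to\varphi$ in $C^1$.

Fix $\rho$, and let $Q_N$ now be centered at $x_0$. For large $N$ the function $\varphi_\rho$ is constant on $Q_N$, so $\varphi_\rho+\phi_{N,Q_N}\in\mathcal O_M$ by \eqref{eq:large}. These functions tend to $\varphi_\rho$ in $C^1$ by \eqref{eq:small}. So $\mathcal O_M$ is dense. By Baire's theorem $\bigcap_M\mathcal O_M$ is a dense $G_\delta$ set, and its elements satisfy $\liminf_N\underline U^h(t)=-\infty$ for every $t>0$.

Finally, if $\wh H\ge0$, then $U^{k+1}\le U^k$ by \eqref{eq:rk} and $(\cC_3)$. In that case $\underline U^h(t)=\min_jU_j^h(t)$.
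\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Theorem \ref{thm:2} with $m=3$ and $q=2$. By Lemma \ref{lem:rec}, $\gamma=\sqrt3/2-5/6$, which is positive because $27>25$.
\end{proof}

\section{Exponential growth on perfect patterns}\label{s3}

We now prove Theorem \ref{thm:local}. We first find a two-parameter family of grid functions on which the scheme can be computed exactly. We then estimate the growth within this family and cut it off in space.

\subsection{The patterns}
Let $m=2^d-1\le n$, and let $\xi_1,\dots,\xi_m$ be the nonzero vectors of $(\Z/2\Z)^d$. Define
\begin{equation}\label{eq:B}
\Sigma(j):=\sum_{i=1}^m\lfloor j_i/2\rfloor\,\xi_i\in(\Z/2\Z)^d,\qquad B:=\{j\in\Z^n:\Sigma(j)=0\}.
\end{equation}
For $m=3$ and $n=3$, this is a body-centered cubic array of $2\times2\times2$ blocks. For $m=2\le n$ we define instead
\begin{equation}\label{eq:B2}
B:=\big\{j\in\Z^n:\ (j_1,j_2)\in\{0,1\}^2+\Z\,(3,2)+\Z\,(0,4)\big\}.
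\end{equation}
In both cases $0\in B$, and $B$ is $12$-periodic in every coordinate. Let $W:=1-\one_B$.

We call a coordinate line of $\Z^n$ \emph{active} if, after a translation, it meets $B$ exactly in $\{0,1\}+4\Z$. We call it \emph{passive} if $W$ is constant on it.

\begin{lem}\label{lem:code}
Let $B$ be given by \eqref{eq:B}. Every coordinate line is active or passive. Each point of $B$ lies on exactly $m$ active lines, and each point outside $B$ lies on exactly one.
\end{lem}

\begin{proof}
Lines in the directions $i>m$ are passive. On the line through $j$ in a direction $i\le m$, the map $\Sigma$ takes the two distinct values $\Sigma(j)$ and $\Sigma(j)+\xi_i$, alternately on pairs of consecutive nodes. So this line is active if $\Sigma(j)\in\{0,\xi_i\}$, and it misses $B$ otherwise. It remains to note that a nonzero $\Sigma(j)$ equals $\xi_i$ for exactly one $i$.
\end{proof}

\begin{lem}[Two speeds]\label{lem:speeds}
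Assume $(\cC_1)$ and $(\cC_2)$. Let $B$ be given by \eqref{eq:B}, or let $B$ be given by \eqref{eq:B2} and let $R$ be WENO3 or slope-limited. Then for all $K\in\R$ and $\kappa\ge0$,
\begin{equation}\label{eq:speeds}
\cH[K+h\kappa W]_j=
\begin{cases}
H\big(b(\kappa)(e_1+\dots+e_m)\big),&j\in B,\\
H\big(a(\kappa)e_1\big),&j\notin B.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Write $a=a(\kappa)\ge0$ and $b=b(\kappa)\ge0$. Along a passive line $p_i^\pm=R(0)=0$. Along an active line, the backward differences at the positions $0,1,2,3$ modulo $4$ are $-\kappa,0,\kappa,0$. At position $1$, for example,
\[
(v_1,\dots,v_6)=(0,-\kappa,0,\kappa,0,-\kappa),
\]
so $p_i^-=b$ and $p_i^+=a$. The other positions are computed in the same way, using that $R$ is odd:
\[
\begin{array}{c|cccc}
\text{position}&0&1&2&3\\ \hline
(p_i^-,p_i^+)&(-a,-b)&(b,a)&(a,b)&(-b,-a)\\
\max\{p_i^-,-p_i^+\}&b&b&a&a
\end{array}
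\]
In every case $p_i^-p_i^+\ge0$. For the set \eqref{eq:B}, formula \eqref{eq:speeds} now follows from $(\cC_2)$, Lemma \ref{lem:code} and the symmetry of $H$.

Next consider \eqref{eq:B2}. Lines in the directions $i>2$ are passive. A line in the direction $e_2$ is passive if $j_1\equiv2\pmod3$ and active otherwise. A line in the direction $e_1$ meets $B$ in $\{0,1\}+6\Z$ if $j_2\equiv0,1\pmod4$, and in $\{3,4\}+6\Z$ otherwise.

Number the nodes of such an $e_1$-line modulo $6$, so that $B$ occupies the positions $0$ and $1$. The backward differences are then $-\kappa,0,\kappa,0,0,0$. Here $R$ depends only on $(v_2,v_3,v_4)$, and its formula shows that
\[
f_1:=R(0,0,\kappa)\ge0,\qquad f_2:=-R(\kappa,0,0)\ge0 .
\]
We obtain
\[
\begin{array}{c|cccccc}
\text{position}&0&1&2&3&4&5\\ \hline
(p_1^-,p_1^+)&(-a,-b)&(b,a)&(a,f_1)&(-f_2,0)&(0,f_2)&(-f_1,-a)\\
\max\{p_1^-,-p_1^+\}&b&b&a&0&0&a
\end{array}
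\]
and again $p_1^-p_1^+\ge0$. The positions $2$ and $5$ are exactly those with $j_1\equiv2\pmod3$. Hence the first two components of $\max\{p^-,-p^+\}$ are $(b,b)$ at the positions $0,1$, they are $(a,0)$ at the positions $2,5$, and they are $(0,a)$ at the positions $3,4$. This proves \eqref{eq:speeds}.
\end{proof}

\subsection{Growth of the amplitude}
Set
\begin{equation}\label{eq:g}
g(\kappa):=H\big(b(\kappa)(e_1+\dots+e_m)\big)-H\big(a(\kappa)e_1\big).
\end{equation}
By Lemma \ref{lem:speeds}, $\cH[K+h\kappa W]$ equals a constant minus $g(\kappa)W$. So the semi-discrete scheme has solutions $K(t)+h\kappa(t)W$ with
\begin{equation}\label{eq:ode}
h\,\kappa'(t)=g(\kappa(t)).
\end{equation}
The fully discrete scheme behaves in the same way.

\begin{lem}[Exponential growth]\label{lem:growth}
Under the assumptions of Theorem \ref{thm:2}, let $U^k$ solve \eqref{eq:rk} on $\Z^n$ with $U^0=K+h\kappa_0W$ and $\kappa_0>0$. Then
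\[
U^k_j\le K+h\kappa_0-h\kappa_0(1+\lambda\gamma)^k\qquad\text{for all }j\in B,\ k\ge0.
\]
\end{lem}

\begin{proof}
For $\kappa\ge0$ we have $g(\kappa)=m^{1/q}b(\kappa)-a(\kappa)\ge\gamma\kappa$. Suppose that $U^k=K_k+h\kappa_kW$ with $\kappa_k>0$. By induction on $r$, each stage has the form $U^{(r)}=K^{(r)}+h\kappa^{(r)}W$, where
\[
\kappa^{(r)}=\kappa_k+\lambda\sum_{l<r}A_{rl}\,g(\kappa^{(l)})\ge\kappa_k .
\]
It follows that $U^{k+1}=K_{k+1}+h\kappa_{k+1}W$, with
\[
\kappa_{k+1}=\kappa_k+\lambda\sum_lw_l\,g(\kappa^{(l)})\ge(1+\lambda\gamma)\kappa_k .
\]
Outside $B$ we have $\cH[U^{(l)}]=a(\kappa^{(l)})\ge0$, so the value $K_k+h\kappa_k$ taken there does not increase with $k$. Hence the value on $B$ satisfies $K_k\le K+h\kappa_0-h\kappa_k$, and the claim follows.
\end{proof}

\subsection{Localization}
Fix $\zeta\in C_c^\infty(\{|y|<1/2\})$ with $0\le\zeta\le1$ and $\zeta(0)=1$. The function
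\begin{equation}\label{eq:Phi}
\Phi(y):=1-\sum_{j\in B}\zeta(y-j)
\end{equation}
is smooth and $12$-periodic, takes values in $[0,1]$, and equals $W$ on $\Z^n$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\rho:=N^{-3/4}\ge h$ and $\kappa_0:=\exp(-N^{1/5})$. Let $z$ be a node nearest to the center of $Q$. With $\chi$ as in Section \ref{s2}, define
\[
\phi_{N,Q}(x):=h\kappa_0\,\chi\Big(\frac{x-z}\rho\Big)\,\Phi\Big(\frac{x-z}h\Big).
\]
This function is nonnegative. It is supported in $z+(-2\rho,2\rho)^n$, which lies in the interior of $Q$, and it satisfies \eqref{eq:small}.

Suppose that $\varphi=K+\phi_{N,Q}$ on $Q$, and translate the indices so that $z$ has index $0$. Then
\[
U^0_j=K+h\kappa_0W_j\qquad\text{for }\max_i|j_i|\le N^{1/4}.
\]
The value $\cH[U]_j$ involves only nodes within three indices of $j$. So $U^k_0$ depends only on the values $U^0_j$ with $\max_i|j_i|\le3sk$. Take $k:=\lfloor N^{1/4}/(3s)\rfloor$, and note that $k\Delta t\le\lambda N^{-3/4}$. Then $U^k_0$ is the same as for the initial grid function $K+h\kappa_0W$. Since $0\in B$, Lemma \ref{lem:growth} gives
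\[
U_0^k\le K+1-\exp\big(k\log(1+\lambda\gamma)-N^{1/5}-\log N\big).
\]
With $c:=\log(1+\lambda\gamma)/(6s)$, the exponent equals $(2c+o(1))N^{1/4}$. This proves \eqref{eq:large} for all large $N$.
\end{proof}

\section{Examples and optimality}\label{s4}

The three-dimensional example has a closed form. If $m=3$ and $X_i:=\frac\pi2(j_i-\frac12)$, then
\[
2W_j-\tfrac32=-(\cos X_1\cos X_2+\cos X_2\cos X_3+\cos X_3\cos X_1).
\]
The instability in Theorem \ref{thm:1} is thus already present on a periodic grid with $4\times4\times4$ nodes. For WENO5 with constant $\eps$, the proof of Lemma \ref{lem:rec} shows that $(a,b)/\kappa$ tends to $(\frac45,\frac23)$ as $\kappa\to0$, and to $(\frac{276}{365},\frac{318}{631})$ as $\kappa\to\infty$. The corresponding growth rates in \eqref{eq:ode} are about $0.355/h$ and $0.117/h$.

For the minmod limiter we can compare our patterns with all others. Take $h=1$ and $H(p)=|p|_q$. Then $\cH$ is positively homogeneous and is unchanged by adding constants. So \eqref{eq:semi} has a solution of the form $K(t)+e^{\mu t}V$ exactly when $\cH[V]+\mu V$ is constant.

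\begin{prop}[Optimality for minmod]\label{prop:opt}
Use the minmod limiter and the Godunov flux, with $H(p)=|p|_q$ and $h=1$. If $V$ is a nonconstant periodic function on $\Z^n$ and $\cH[V]+\mu V$ is constant, then
\[
\mu\le\tfrac12n^{1/q}-1 .
\]
Equality is attained by $V=W$ when $n=m\in\{2,3,7,15,\dots\}$.
\end{prop}

\begin{proof}
Choose a minimum point $j$ of $V$ that has a neighbor with a larger value. Let $\kappa>0$ be the largest of the increments from $j$ to its $2n$ neighbors. In every direction the differences at $j$ satisfy $-\kappa\le v_3\le0\le v_4\le\kappa$. Since $0\le\mm(y,z)\le z$ for $z\ge0$, we get
\[
p_i^-\le\frac{v_3+v_4}2\le\frac\kappa2,\qquad p_i^+\ge\frac{v_3+v_4}2\ge-\frac\kappa2 .
\]
Hence $\cH[V]_j\le n^{1/q}\kappa/2$.

The scheme commutes with reflections, so we may assume that the largest increment leads to $j':=j+e_i$. Then $v_4=\kappa$ in this direction, and at the node $j'$
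\[
p_i^-=v_4+\tfrac12\mm(v_4-v_3,\,v_5-v_4)\ge\kappa .
\]
Thus $\cH[V]_{j'}\ge\kappa$, and
\[
\mu\kappa=\cH[V]_j-\cH[V]_{j'}\le\big(\tfrac12n^{1/q}-1\big)\kappa .
\]
The case of equality follows from Lemmas \ref{lem:rec} and \ref{lem:speeds}.
\end{proof}

\subsection{Uniformly convex Hamiltonians}
Below, $\Phi$ is the function \eqref{eq:Phi}. Since $12$ divides $N$, the function $\Phi(x/h)$ is well defined on $\T^n$.

\begin{proof}[Proof of Theorem \ref{thm:3}{\rm(a)}]
Take $m=3$ and $\sigma'\in(\sigma,1)$. Set $\varphi_N(x):=h^{1+\sigma'}\Phi(x/h)$, so that $\|\varphi_N\|_{C^{1,\sigma}}=O(h^{\sigma'-\sigma})$. The right side of \eqref{eq:semi} is locally Lipschitz. So its unique solution is $K(t)+h\kappa(t)W$, where $\kappa$ solves \eqref{eq:ode} with $\kappa(0)=h^{\sigma'}$. By Lemma \ref{lem:rec},
\[
h\kappa'=\tfrac12\big(3b(\kappa)^2-a(\kappa)^2\big)\ge\tfrac12\big(\tfrac34-\tfrac{25}{36}\big)\kappa^2=\frac{\kappa^2}{36}.
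\]
Hence $\kappa$ becomes infinite at a time $T_N\le36h^{1-\sigma'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}{\rm(b)}]
For $n\ge3$ take $m=3$ and
\[
H(p):=\sum_{i=1}^n\eta(p_i),\qquad \eta(y):=\sqrt{1+y^2}-1+\frac{y^2}{100}.
\]
This Hamiltonian is smooth and uniformly convex, and $g(\kappa)=3\eta(\kappa/2)-\eta(\kappa)$. The ratio $\eta(\kappa)/\eta(\kappa/2)$ tends to $4$ as $\kappa\to0$, while $\eta(10)<11<3\eta(5)$. So $g(\kappa_1)=0$ for some $\kappa_1\in(0,10)$.

Let $\varphi_N(x):=h\kappa_1\Phi(x/h)$. By Lemma \ref{lem:speeds}, $\cH[K+h\kappa_1W]$ equals the constant $c:=\eta(\kappa_1)>0$ for every $K$. Consequently $U^k=h\kappa_1W-c\,k\Delta t$, and $U^h(t)\to-ct$ uniformly.

For $n=2$ and $H(p)=|p|_1$, take $m=2$. Then $g(\kappa)=2\cdot\frac\kappa2-\kappa=0$, and the same argument applies with $\kappa_1=c=1$.
\end{proof}

\subsection{Fixed regularization in every dimension}
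When the differences are small compared with $\sqrt\eps$, the WENO5 weights are close to the linear ones. A wave of period three, of the kind used in \cite{Fo}, then grows even in one dimension.

\begin{proof}[Proof of Theorem \ref{thm:3}{\rm(c)}]
Let $Y_j:=1$ if $j_1\equiv2\pmod3$, and $Y_j:=0$ otherwise. Consider $U=K+h\kappa Y$ with $\kappa>0$. Then $p_i^\pm=0$ for $i\ge2$. In the direction $e_1$, the backward differences at the positions $0,1,2$ modulo $3$ are $-\kappa,0,\kappa$. Up to sign, three stencils occur:
\[
\begin{array}{c|c|c}
v/\kappa&(P_1,P_2,P_3)/\kappa&R(v)\\ \hline
(1,-1,0,1,-1)&(\frac32,\frac12,1)&R_1\\
(0,-1,1,0,-1)&(3,1,\frac12)&R_2\\
(-1,0,1,-1,0)&(\frac32,\frac12,-\frac12)&R_3
\end{array}
\]
The pairs $(p_1^-,p_1^+)$ at the positions $0,1,2$ are $(-R_2,-R_1)$, $(R_1,R_2)$ and $(R_3,-R_3)$.

Clearly $R_1\in[\frac12\kappa,\frac32\kappa]$ and $R_2>0$. For the third stencil $(S_1,S_2,S_3)=(1,10,22)\kappa^2$. So $\omega_3\le\omega_2$, and $R_3\in[0,\frac32\kappa]$. Both the Godunov and the Lax--Friedrichs flux therefore give $\cH[U]=R_1$ where $Y=0$, and $\cH[U]=R_3$ where $Y=1$.

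As long as the amplitudes stay positive, they obey the recursions in the proof of Lemma \ref{lem:growth}, with
\[
g(\kappa):=R_1-R_3\in[-\kappa,\tfrac32\kappa].
\]
Since $\lambda\le1/4$, induction on the stages shows that all $\kappa^{(r)}$, and also $\kappa_{k+1}$, lie in $[\kappa_k/2,2\kappa_k]$. In particular they do stay positive.

The weights depend only on $\kappa^2/\eps$, and they tend to $(d_1,d_2,d_3)$ as this ratio tends to $0$. In that limit $g(\kappa)/\kappa\to\frac34-\frac3{10}=\frac9{20}$. So there is an absolute constant $c_*>0$ such that
\[
g(\kappa)\ge\tfrac25\kappa\qquad\text{for }0<\kappa\le\kappa_*:=c_*\sqrt\eps .
\]
If $\kappa_k\le\kappa_*/2$, all stages lie in this range, and $\kappa_{k+1}\ge(1+\lambda/5)\kappa_k$. If $\kappa_k\ge\kappa_*/2$, then $\kappa_{k+1}\ge\kappa_*/4$.

Now take $\kappa_0:=\exp(-N^{1/5})$ and
\[
\varphi_N(x):=\frac{h\kappa_0}3\Big(1+2\cos\frac{2\pi(Nx_1-2)}3\Big).
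\]
Then $\varphi_N\to0$ in $C^\infty(\T^n)$, and $U^0=h\kappa_0Y$. By the previous paragraph, $\kappa_k\ge\kappa_*/4$ for all $k\ge k_N$, where $k_N=O(N^{1/5})$ and hence $k_N\Delta t\to0$.

The value of $U^k$ on $\{Y=0\}$ starts at $0$ and never increases. For $k\ge k_N$ every stage has $R_1\ge\kappa^{(r)}/2\ge\kappa_*/16$, so this value drops by at least $\kappa_*\Delta t/16$ per step. The claim follows with $c=c_*/16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} R. Abgrall, \emph{Construction of simple, stable, and convergent high order schemes for steady first order Hamilton--Jacobi equations}, SIAM J. Sci. Comput. 31 (2009), 2419--2446.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BC} A. Basti and F. Camilli, \emph{Convergence of nonmonotone schemes to viscosity solutions via local comparison}, arXiv:2611.29522, 2026.

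\bibitem{BFS} O. Bokanowski, M. Falcone and S. Sahu, \emph{An efficient filtered scheme for some first order time-dependent Hamilton--Jacobi equations}, SIAM J. Sci. Comput. 38 (2016), A171--A195.

\bibitem{BCCD} R. Borges, M. Carmona, B. Costa and W. S. Don, \emph{An improved weighted essentially non-oscillatory scheme for hyperbolic conservation laws}, J. Comput. Phys. 227 (2008), 3191--3211.

\bibitem{BE} S. Buzaglo and T. Etzion, \emph{Tilings by $(0.5,n)$-crosses and perfect codes}, SIAM J. Discrete Math. 27 (2013), 1067--1081.

\bibitem{CFR} E. Carlini, R. Ferretti and G. Russo, \emph{A weighted essentially nonoscillatory, large time-step scheme for Hamilton--Jacobi equations}, SIAM J. Sci. Comput. 27 (2005), 1071--1091.

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. 43 (1984), 1--19.

\bibitem{Fo} B. Fornberg, \emph{On the instability of leap-frog and Crank--Nicolson approximations of a nonlinear partial differential equation}, Math. Comp. 27 (1973), 45--57.

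\bibitem{Ha} R. W. Hamming, \emph{Error detecting and error correcting codes}, Bell System Tech. J. 29 (1950), 147--160.

\bibitem{JP} G.-S. Jiang and D. Peng, \emph{Weighted ENO schemes for Hamilton--Jacobi equations}, SIAM J. Sci. Comput. 21 (2000), 2126--2143.

\bibitem{JS} G.-S. Jiang and C.-W. Shu, \emph{Efficient implementation of weighted ENO schemes}, J. Comput. Phys. 126 (1996), 202--228.

\bibitem{KPP} A. Kurganov, G. Petrova and B. Popov, \emph{Adaptive semidiscrete central-upwind schemes for nonconvex hyperbolic conservation laws}, SIAM J. Sci. Comput. 29 (2007), 2381--2401.

\bibitem{LT} C.-T. Lin and E. Tadmor, \emph{$L^1$-stability and error estimates for approximate Hamilton--Jacobi solutions}, Numer. Math. 87 (2001), 701--735.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, \emph{Convergence of MUSCL and filtered schemes for scalar conservation laws and Hamilton--Jacobi equations}, Numer. Math. 69 (1995), 441--470.

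\bibitem{ObS} A. M. Oberman and T. Salvador, \emph{Filtered schemes for Hamilton--Jacobi equations: a simple construction of convergent accurate difference schemes}, J. Comput. Phys. 284 (2015), 367--388.

\bibitem{OF} S. Osher and R. Fedkiw, \emph{Level Set Methods and Dynamic Implicit Surfaces}, Springer, New York, 2003.

\bibitem{OSe} S. Osher and J. A. Sethian, \emph{Fronts propagating with curvature-dependent speed: algorithms based on Hamilton--Jacobi formulations}, J. Comput. Phys. 79 (1988), 12--49.

\bibitem{OSh} S. Osher and C.-W. Shu, \emph{High-order essentially nonoscillatory schemes for Hamilton--Jacobi equations}, SIAM J. Numer. Anal. 28 (1991), 907--922.

\bibitem{Ph} N. A. Phillips, \emph{An example of non-linear computational instability}, in: The Atmosphere and the Sea in Motion, Rockefeller Institute Press, New York, 1959, 501--504.

\bibitem{QS} J.-M. Qiu and C.-W. Shu, \emph{Convergence of high order finite volume weighted essentially nonoscillatory scheme and discontinuous Galerkin method for nonconvex conservation laws}, SIAM J. Sci. Comput. 31 (2008), 584--607.

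\bibitem{RT} E. Rouy and A. Tourin, \emph{A viscosity solutions approach to shape-from-shading}, SIAM J. Numer. Anal. 29 (1992), 867--884.

\bibitem{SO} C.-W. Shu and S. Osher, \emph{Efficient implementation of essentially non-oscillatory shock-capturing schemes}, J. Comput. Phys. 77 (1988), 439--471.

\bibitem{Sw} P. K. Sweby, \emph{High resolution schemes using flux limiters for hyperbolic conservation laws}, SIAM J. Numer. Anal. 21 (1984), 995--1011.

\bibitem{WS} R. Wang and R. J. Spiteri, \emph{Linear instability of the fifth-order WENO method}, SIAM J. Numer. Anal. 45 (2007), 1871--1901.

\end{thebibliography}

\end{document}
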